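\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Spherical space form groups and nearly free actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the classification of finite groups acting freely and isometrically on spheres remains valid if each element of prime order $p$ is allowed to fix a subspace of less than $1/(p+1)$ of the ambient dimension. This is optimal for every $p$. For an arbitrary finite group we estimate, in terms of three families of subgroups, how close to free an isometric action can be. The lower bound is attained, and the quasi-polynomial upper bound is optimal apart from a constant in the exponent. We also sharpen a theorem of Liebeck and Shalev in characteristic zero.
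\end{abstract}

\maketitle

\noindent
The fundamental groups of the spherical space forms are the finite groups having a real representation in which no nontrivial element fixes a nonzero vector. They were classified by Wolf \cite{Wolf}, building on work of Zassenhaus and Vincent. Allcock \cite{Allcock} simplified the proof and turned the answer into an irredundant list, with six types; see \cite{Aitken} for a later account. We study what happens when fixed vectors are permitted, so that the quotient of the sphere is an orbifold with a singular set of limited dimension.

We first show that much less than freeness is needed. If $G$ acts orthogonally on $\R^n$, and each element of prime order $p$ has fixed space of dimension less than $n/(p+1)$, then $G$ is already on Allcock's list. The bound cannot be relaxed at any prime. See theorem~\ref{thm-threshold}.

Most of the paper concerns what lies beyond this threshold. At $n/p$ nothing can be said, because every group has a regular representation. So we ask for the largest $\delta=\delta(G)$ such that $G$ has a representation with these fixed dimensions at most $(1-\delta)n/p$. The space form groups are those with $\delta=1$. Theorem~\ref{thm-estimate} says that
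$$
\mu\leq 1/\delta\leq \mu^{C\log\mu}
$$
for every finite group, where $\mu$ measures the largest subgroup belonging to one of three explicit families. The case $\mu=1$ is the classical criterion for a free action. Theorem~\ref{thm-structure} describes the groups whose $\delta$ is bounded away from~$0$. The main difficulty is that a group with only small elementary abelian subgroups may have much larger elementary abelian sections. To get the correct exponent we show that, at odd primes, the group acts in a very restricted way on all but a small part of them (lemmas \ref{lem-isotropic} and~\ref{lem-small-module}).

The closest earlier work we know is on the fixity of a linear group, meaning the largest dimension of the fixed space of a nontrivial element. Shalev \cite{Shalev} described the non-modular groups of bounded fixity. Liebeck and Shalev \cite{LS} allowed the fixity to be proportional to the dimension. They proved, over any field, that fixity less than $n/6$ forces the solvable radical to have index at most $120$. For real representations, theorem~\ref{thm-small-primes} replaces their $1/6$ by the optimal $1/5$, and uses only elements of orders $2$ and~$3$. No proportion independent of $p$ could single out the space form groups, as $(\Z/p)^2$ shows for large~$p$.

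We use the classical theory and do not reprove it. It enters through the following criterion, which is \cite[Thm.~6.1]{Wall} in the form given in \cite[\S2]{BFHP}:
\begin{itemize}
\item[$(*)$] \emph{A finite group acts freely and isometrically on some sphere if and only if it has no noncyclic subgroup whose order is a product of two primes, and no subgroup $\SL_2(q)$ with $q\geq17$ a Fermat prime.}
\end{itemize}
Given $(*)$, theorem~\ref{thm-threshold} has a short proof. Other outside results are stated where they are needed. The classification of finite simple groups is used only in section~\ref{sec-nonsolvable}, which theorems \ref{thm-threshold} and~\ref{thm-small-primes} do not depend on.

All groups are finite. We write $R(G)$, $F(G)$ and $\Phi(G)$ for the solvable radical and the Fitting and Frattini subgroups, and $\Omega(G)$ for the subgroup generated by all elements of prime order. The $p$-rank of $G$ is the largest rank of an elementary abelian $p$-subgroup. The symbols $O_p$, $O_{p'}$, $O_{p',p}$ and $O^\pi$ have their usual meanings \cite{Gorenstein}.

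\section{The groups}
\label{sec-groups}

\noindent
A representation will mean a nonzero finite-dimensional real or complex representation $V$, not necessarily faithful. For $P\leq G$ we set
$$
f_V(P)=\dim V^P/\dim V .
$$
This is unchanged by complexifying or by forgetting a complex structure, so we pass freely between the two fields. Define
$$
\delta(V)=\min_{|P|\ \text{prime}}\bigl(1-|P|\,f_V(P)\bigr),
\qquad
\delta(G)=\sup_V\delta(V),
$$
with both equal to $1$ if $G=1$. We have $f_V=\sum c_\chi f_\chi$, where $\chi$ runs over the irreducible characters and $c_\chi$ is the fraction of $\dim V$ in the $\chi$-isotypic component. Every rational probability vector $(c_\chi)$ occurs. So $\delta(G)$ is the value of a linear program with rational coefficients. It may be computed using real probability vectors, and some $V$ attains it. By restriction, $\delta(G)\leq\delta(H)$ for $H\leq G$.

\begin{theorem}[The threshold]
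\label{thm-threshold}
Suppose $G$ acts orthogonally on $\R^n$, $n\geq1$, and for every prime $p$, each element of order $p$ has fixed space of dimension less than $n/(p+1)$. Then $G$ acts freely and isometrically on some sphere. In particular it has exactly one of the types {\rm I--VI} of \cite[Thm.~1.1]{Allcock}. The assertion becomes false if equality is allowed for any one prime~$p$.
\end{theorem}

By an \emph{obstruction} we mean a group of one of the following kinds. Each is assigned a \emph{weight}.
\begin{enumerate}
\item[(a)] $(\Z/p)^r$ with $p$ prime and $r\geq2$, of weight $(p^r-1)/(p-1)$.
\item[(b)] The nonabelian group of order $pq$ with $p<q$ primes, of weight $q+1$.
\item[(c)] $\SL_2(q)$ with $q\geq17$ a Fermat prime, of weight $(q-1)/4$.
\end{enumerate}
We write $\mu(G)$ for the largest weight of an obstruction contained in $G$, or $1$ if there is none. So either $\mu(G)=1$ or $\mu(G)\geq3$.

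\begin{theorem}[Distance from freeness]
\label{thm-estimate}
There is an absolute constant $C$ such that every finite group $G$ satisfies
$$
\mu(G)\ \leq\ 1/\delta(G)\ \leq\ \mu(G)^{C\log\mu(G)}.
$$
The first inequality is an equality for every obstruction. The second is optimal except for the value of $C$: there are groups with $\mu$ arbitrarily large and $1/\delta\geq\mu^{(\log_3\mu)/9}$.
\end{theorem}

\begin{theorem}[Structure beyond the threshold]
\label{thm-structure}
There is an absolute constant $C$ such that the following hold for every finite group $G$, where $\mu=\mu(G)\leq1/\delta(G)$ and $M=(2\mu)^{C\log2\mu}$.
\begin{enumerate}
\item\label{item-height}
$G$ has a solvable normal subgroup of index${}\leq M$ and Fitting height${}\leq9$.
\item\label{item-split}
$\Omega(G)=Z\times H$, where $Z$ is cyclic, the primes dividing $|Z|$ are larger than $M$, and those dividing $|H|$ are not.
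\item\label{item-bounded}
$H$ has a normal subgroup $N$ for which $|H:N|$ and $|\Omega(N)|$ are bounded in terms of $\mu$ alone.
\end{enumerate}
Conversely, suppose $\Omega(G)=Z\times H$ with $Z$ cyclic of order prime to $|H|$, and $N$ is normal in $H$. Then $1/\delta(G)\leq|H:N|\,|\Omega(N)|$.
\end{theorem}

To control only the nonsolvable part of $G$, the smallest primes are enough.

\begin{theorem}[Small primes]
\label{thm-small-primes}
Suppose $G$ has a representation $V$ with $f_V(P)<1/3$ whenever $|P|=2$, and $f_V(P)<1/4$ whenever $|P|=3$. Then $G/R(G)$ is trivial, or is $\PSL_2(q)$ or $\PGL_2(q)$ with $q=5$ or $11$. If $q=11$, then some subgroup of order~$3$ has $f_V\geq1/5$, and some subgroup of order~$5$ has $f_V\geq1/6$.

In particular, if $G$ is any group with $|G/R(G)|>120$, then in every representation some subgroup of order $2$ or $3$ has $f_V\geq1/5$. This constant is optimal, even if all nontrivial subgroups are allowed.
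\end{theorem}

\begin{remark}[The free action is a new one]
In theorem~\ref{thm-threshold}, $G$ need not act freely on the unit sphere of any subrepresentation. Let $G$ be cyclic of order $2\cdot3\cdot5\cdot7\cdot11\cdot13$. The sum of $1/(p+1)$ over these six primes is $173/168$, so there are positive rationals $c_p<1/(p+1)$ with sum~$1$. For each $p$ take a linear character with kernel of order $p$, and add these characters in the proportions~$c_p$.
\end{remark}

\begin{remark}[Other fields]
Theorem~\ref{thm-threshold} holds for linear actions over any field. In characteristic $p$, an element of order $p$ has Jordan blocks of size${}\leq p$, so its fixed space has dimension${}\geq n/p$. The hypothesis therefore implies that the characteristic does not divide $|G|$. Then the representation lifts to $\C$, with the same fixed dimensions.
\end{remark}

The rest of this section proves theorem~\ref{thm-threshold}, and everything in theorem~\ref{thm-estimate} except the upper bound. That bound and theorem~\ref{thm-structure} occupy sections \ref{sec-preparation}--\ref{sec-construction}, and theorem~\ref{thm-small-primes} is proven in section~\ref{sec-small-primes}.

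We will refer to the character table of $\SL_2(q)$, for $q$ prime to~$6$ \cite[\S38]{Dornhoff}. The values of the irreducible characters at an element $t$ of order~$3$ are
\begin{equation}
\label{eq-table}
\begin{array}{c|cccccc}
\text{degree}&1&q&q+1&q-1&\frac{q+1}2&\frac{q-1}2\\[2pt]
\hline
q\equiv1\bmod3&1&1&2\text{ or }{-1}&0&1&0\\
q\equiv2\bmod3&1&-1&0&-2\text{ or }1&0&-1
\end{array}
\end{equation}
It follows that in every representation of $\SL_2(q)$,
\begin{equation}
\label{eq-order-3}
1-3f_V(\langle t\rangle)\leq
\begin{cases}
2/(q+1)&\text{if $q\equiv1$ mod $3$,}\\
4/(q-1)&\text{if $q\equiv2$ mod $3$.}
\end{cases}
\end{equation}

\begin{lemma}[Obstructions]
\label{lem-obstructions}
An obstruction of weight $w$ has $\delta=1/w$. A group $E$ of prime exponent $p$ has $\delta(E)=(p-1)/(|E|-1)$.
\end{lemma}

\begin{proof}
Suppose every nontrivial element of $E$ has prime order, and let $P_1,\dots,P_k$ be the subgroups of prime order. They partition $E-\{1\}$. This gives the classical relation among their norm elements \cite[\S2]{BFHP}, and taking traces on a representation $V$ yields
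$$
\sum_{i=1}^k\bigl(1-|P_i|\,f_V(P_i)\bigr)=1-|E|\,f_V(E)\leq1.
$$
So $\delta(E)\leq1/k$. If $E$ has exponent $p$, then $k=(|E|-1)/(p-1)$, and the regular representation minus the trivial one gives equality. This includes kind~(a). For kind~(b) we have $k=q+1$. Equality holds when the fraction $1/(q+1)$ of the dimension is given to a nontrivial linear character, and the rest to an irreducible character of degree~$p$.

For kind~(c) we have $q\equiv2$ mod~$3$, so \eqref{eq-order-3} gives $\delta\leq4/(q-1)$. Consider an irreducible representation of degree $(q-1)/2$. Since $q\equiv1$ mod~$4$, the involution acts by $-1$. Elements of order $q$ fix no nonzero vector. Every other element of prime order has odd order $p$ dividing $q+1$ and has trace $-1$, so the subgroup it generates has $1-pf=2(p-1)/(q-1)\geq4/(q-1)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-threshold}]
The hypothesis says that $1-pf_V(P)>1/(p+1)$ whenever $P$ has prime order $p$. So a subgroup of order $pq$, with $p\leq q$ primes, has $\delta>1/(q+1)$. By lemma~\ref{lem-obstructions} it is cyclic. In an obstruction of kind~(c), a subgroup of order~$3$ would have $1-3f_V\leq1/4$ by \eqref{eq-order-3}, so there are none. Now $(*)$ applies. For the last claim, $(\Z/p)^2$ has $\delta=1/(p+1)$, so it has a representation with $f_V\leq1/(p+1)$ on all subgroups of order $p$. By $(*)$ it has no free action.
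\end{proof}

\begin{proof}[Proof of the lower bound and optimality in theorem~\ref{thm-estimate}]
The lower bound and its cases of equality follow from lemma~\ref{lem-obstructions}. For the examples we use Ol'shanskii's construction of $p$-groups with small abelian subgroups \cite{Olshanskii}.

Fix $k\geq3$ and set $d=k^2$ and $u=2k+1$. A uniformly random alternating bilinear map $\beta:\F_3^d\times\F_3^d\to\F_3^k$ vanishes on a given $u$-dimensional subspace with probability $3^{-ku(u-1)/2}=3^{-du}$. There are fewer than $3^{du}$ such subspaces, so some $\beta$ vanishes on none. Let $G$ be $\F_3^d\times\F_3^k$ with the product
$$
(v,z)(v',z')=\bigl(v+v',\,z+z'+\beta(v,v')\bigr).
$$
It has exponent $3$, its center has order${}\geq3^k$, and its abelian subgroups have order${}\leq3^{3k}$. So $3^{k-1}\leq\mu(G)\leq3^{3k}$. Lemma~\ref{lem-obstructions} gives $1/\delta(G)=(3^{k^2+k}-1)/2\geq3^{k^2}$, as required.
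\end{proof}

\section{Preparation}
\label{sec-preparation}

\noindent
Here we collect consequences of a bound on the $p$-rank. The first lemma is known. It goes back to Thompson and Blackburn for odd $p$ (see \cite[III.12]{Huppert}) and to Mann \cite{Mann} for $p=2$, and sharper bounds on numbers of generators appear in \cite{HPPS}. We give the argument for the version we need.

\begin{lemma}[$p$-groups]
\label{lem-p-groups}
A $p$-group $P$ of $p$-rank${}\leq r$ has a normal subgroup $P_0$ of index${}\leq p^{2r^2}$, such that $|\Omega(P_0)|\leq p^r$ and every subgroup of $P_0$ is generated by $r$ elements. In particular, every section of $P$ is generated by $3r^2$ elements.
\end{lemma}

\begin{proof}
Put $e=p$ if $p$ is odd and $e=4$ if $p=2$. Alperin's theorem \cite{Alperin} says: if $A$ is maximal among the abelian normal subgroups of a $p$-group that have exponent dividing $e$, then $A$ contains every $x$ that centralizes $A$ and has $x^e=1$. Choose such an $A$ in $P$ and let $P_0=C_P(A)$. Since $A$ has $r$ generators and order${}\leq p^{2r}$, we have $|P:P_0|\leq|\Aut A|\leq p^{2r^2}$. Every subgroup $X$ of $P_0$ has the property that its solutions of $x^e=1$ are central. So $|\Omega(X)|\leq p^r$, and it is enough to show that this property implies $|X:\Phi(X)|\leq|\Omega(X)|$.

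We induct on $|X|$. Let $Z=\Omega(X)$, and let $B/Z$ be maximal among the abelian normal subgroups of $X/Z$ of exponent dividing~$e$. As $B'$ is central of exponent dividing $p$, the $e$th power map is a homomorphism $B\to Z$. For $b\in B$ and $g\in X$ it takes the same value on $b$ and $b^g$. So $[b,g]^e=1$ and $[b,g]$ is central. Also $b^p$ is central, because $b^{pe}=1$. Therefore $[b,g]^p=[b^p,g]=1$, so $[b,g]\in Z$. Thus $B/Z$ is central in $X/Z$, and by Alperin's theorem $X/Z$ inherits our property.

Write $\Omega(X/Z)=B_1/Z$. The $p$th power map on $B_1$ is a homomorphism (if $p=2$ then $B_1$ is central). Its kernel is $Z$ and its image lies in $Z\cap\Phi(X)$. By induction,
$$
|X:\Phi(X)|=|X:Z\Phi(X)|\,|Z:Z\cap\Phi(X)|\leq|B_1:Z|\,|Z:Z\cap\Phi(X)|\leq|Z|.
$$
The last claim of the lemma follows from $2r^2+r\leq3r^2$.
\end{proof}

The quadratic loss in this lemma is real, as Ol'shanskii's groups show. The next two lemmas avoid it for odd primes. The use of an algebra with involution to analyze the commutator map of a $p$-group appears in work of Wilson \cite{Wilson}, for a different purpose.

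\begin{lemma}[Isotropic subspaces]
\label{lem-isotropic}
Suppose $p$ is an odd prime, $Y$ is a group, $U$ is a finite $\F_pY$-module, and $\beta$ is a bilinear map from $U\times U$ to an $\F_p$-vector space, with $\beta(yv,yw)=\beta(v,w)$ for all $y\in Y$. Suppose every subspace on which $\beta$ vanishes has dimension${}\leq r$. Then the composition factors of $U$ on which $Y''$ acts nontrivially have total dimension${}\leq4r$.
\end{lemma}

\begin{proof}
Let $*$ be the anti-automorphism of $\F_pY$ extending $y\mapsto y^{-1}$. It descends to the quotient $A$ by the Jacobson radical. This is the product of the algebras $\End_k(W)$, where $W$ runs over the simple modules and $k$ is the finite field $\End_Y(W)$. Call $W$ relevant if $Y''$ acts nontrivially on it; then $u=\dim_kW$ is at least~$2$. We will build $a\in A$ with $a^*=-a$, whose $1$-eigenspace in each relevant $W$ has at least a quarter of the dimension of~$W$. Its components in the other factors will be~$0$.

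Suppose $*$ exchanges the factor of a relevant $W$ with a different factor. That one belongs to the dual of $W$, which is also relevant. In the first factor take a diagonal matrix $a_W$ with $\lfloor u/2\rfloor$ entries $1$ and the rest $-1$, and in the second take $-a_W^*$. The $1$-eigenspaces have dimensions $\lfloor u/2\rfloor$ and $\lceil u/2\rceil$ over $k$, both at least $u/4$.

Suppose instead that $*$ preserves the factor of $W$. Then it is the adjoint map of a nondegenerate symmetric, alternating or Hermitian form on $W$, which $Y$ preserves. Since $k$ is finite, the Witt index $\nu$ is at least $(u-2)/2$. Being an integer, it is at least $u/4$ when $u\geq3$. When $u=2$ we have $\nu=1$ unless the form is symmetric and anisotropic. In that case its isometry group is dihedral, so $W$ is not relevant. Thus $\nu\geq u/4$ for all relevant $W$. Take two totally isotropic $\nu$-dimensional subspaces that are dual under the form. Let $a_W$ act as $1$ on one, as $-1$ on the other, and as $0$ on the orthogonal complement of their sum. This completes the construction of~$a$.

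Lift $a$ to $x\in\F_pY$. Replacing $x$ by $(x-x^*)/2$, we may suppose $x^*=-x$. Then
$$
\beta\bigl((x-1)^jv,w\bigr)=\beta\bigl(v,(-x-1)^jw\bigr)
$$
for all $j$. On the generalized $1$-eigenspace $U_1$ of $x$, the operator $x-1$ is nilpotent and $-x-1$ is invertible. So $\beta$ vanishes on $U_1$, and $\dim U_1\leq r$. Finally, $\dim U_1$ is the sum of the dimensions of the generalized $1$-eigenspaces of $a$ in the composition factors of~$U$.
\end{proof}

\begin{lemma}[A small module]
\label{lem-small-module}
Suppose $p$ is an odd prime, $X$ has $p$-rank${}\leq r$, and $P$ is a normal $p$-subgroup of $X$. Then there is a semisimple $\F_pX$-module of dimension${}\leq5r$ whose kernel $K$ contains $P$, and such that $O^p(K)''$ induces a $p$-group of automorphisms of~$P$.
\end{lemma}

\begin{proof}
By a theorem of Thompson \cite[Thm.~5.3.13]{Gorenstein}, $P$ has a characteristic subgroup $D$, of class${}\leq2$ and exponent dividing $p$, on which every nontrivial $p'$-automorphism of $P$ acts nontrivially. Set $Z=Z(D)$, $U=D/Z$ and $Y=C_X(Z)$. Both $Z$ and $U$ are $\F_pX$-modules, and $\dim Z\leq r$. The commutator map $U\times U\to Z$ is $Y$-invariant. A subspace on which it vanishes has elementary abelian preimage in $D$, so lemma~\ref{lem-isotropic} applies.

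Let $W$ be the direct sum of the $X$-composition factors of $Z$ and those $X$-composition factors of $U$ on which $Y''$ acts nontrivially. By Clifford's theorem, each of the latter is a sum of simple $Y$-modules, on all of which $Y''$ acts nontrivially. So $\dim W\leq r+4r$. The kernel $K$ of $W$ contains $P$, since a normal $p$-subgroup acts trivially on a semisimple module.

The group $K/(K\cap Y)$ acts faithfully on $Z$ and trivially on its composition factors, so it is a $p$-group. Hence $O^p(K)''\leq K\cap Y''$. This group acts trivially on $Z$ and on every $X$-composition factor of $U$. So it induces a $p$-group on $D$, and therefore on~$P$.
\end{proof}

We will use the following standard device several times. Suppose $S$ is a perfect section of $G$. A \emph{minimal cover} of $S$ means a subgroup $H\leq G$ with a surjection to $S$, such that no proper subgroup of $H$ maps onto $S$. The kernel lies in $\Phi(H)$, so it is nilpotent, and $H$ is perfect.

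For sections \ref{sec-solvable}--\ref{sec-construction} we fix a group $G$, write $r_p$ for its $p$-rank, and set
$$
m=16\mu(G)^2,\qquad L=\log_2m\geq4.
$$
An obstruction of kind~(a) in $G$ has order${}\leq m$, and one of kind (b) or~(c) has $q\leq m$. In particular the Sylow $p$-subgroups are cyclic for $p>m$, and for all $p$ we have
\begin{equation}
\label{eq-ranks}
r_p\leq L,\qquad p^{r_p}\leq\max(p,m),\qquad p^{r_p^2}\leq\max\bigl(p,2^{L^2}\bigr).
\end{equation}
By lemma~\ref{lem-p-groups}, every elementary abelian section of $G$ has rank${}\leq3L^2$. The constants implicit in $O(\cdot)$ will be absolute.

\section{The solvable case}
\label{sec-solvable}

\noindent
Solvable groups of bounded rank are known to have a subgroup of bounded index and small Fitting height; see for example \cite[\S3]{CPS}. What we need is the following estimate for the index.

\begin{lemma}[Fitting height]
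\label{lem-solvable}
$R=R(G)$ has a normal subgroup of index $2^{O(L^2)}$ and Fitting height${}\leq9$.
\end{lemma}

\begin{proof}
We use two facts about a solvable completely reducible subgroup $X$ of $\GL_d(p)$. First, $|X|\leq p^{3d}$, by the theorem of P\'alfy and T.~R.~Wolf \cite[Thm.~3.5]{MW}. Second, no prime larger than $d+1$ divides $|X:F(X)|$. Indeed, by the Fong--Swan theorem \cite[\S16.3]{Serre}, the Brauer character of the given module is the restriction of an ordinary character. The kernel of that character is a normal $p$-subgroup, hence trivial. And It\^o's theorem \cite[Thm.~14.6]{Isaacs} says that a solvable subgroup of $\GL_d(\C)$ has a normal Sylow $\ell$-subgroup for each prime $\ell>d+1$.

For each prime $p$ let $R_p=O_{p',p}(R)$. This group has a normal $p$-complement, and the intersection of all the $R_p$ is $F(R)$. Write $\bar R=R/O_{p'}(R)$ and $P=O_p(\bar R)$. The $p$-rank of $\bar R$ is at most $r_p$. By the Hall--Higman lemmas \cite[\S6.3]{Gorenstein}, $P$ contains its centralizer in $\bar R$, and $\bar R/P$ acts faithfully on $P/\Phi(P)$.

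We define a normal subgroup $K_p\geq R_p$ of $R$, such that $K_p/R_p$ has Fitting height${}\leq3$. For odd $p$, apply lemma~\ref{lem-small-module} to $\bar R$ and $P$, and let $K_p$ be the preimage of the kernel $K$. The normal subgroup $O^p(K)''$ of $\bar R$ induces a $p$-group on $P$, so it is a $p$-group and lies in $P$. This gives the bound on the height. Also, $R/K_p$ is a completely reducible linear group over $\F_p$, of degree${}\leq5r_p$. For $p=2$ take $K_2=R_2$. Since $R/K_2$ has no nontrivial normal $2$-subgroup, it acts faithfully on the sum of the composition factors of $P/\Phi(P)$. So it is completely reducible over $\F_2$, of degree${}\leq3L^2$.

Let $\pi$ be the set of primes${}\leq5L+1$, and $N=\bigcap_{p\in\pi}K_p$. The first fact gives $|R:K_2|\leq2^{9L^2}$. For odd $p\in\pi$ it gives $|R:K_p|\leq p^{15r_p}\leq m^{30}$, using \eqref{eq-ranks} and $p\leq m^2$. Therefore $|R:N|=2^{O(L^2)}$.

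It remains to bound the height of $N$. Let $T=O^\pi(N)$. The smallest normal subgroup of $N$ with quotient of height${}\leq3$ lies in $R_p$ for every $p\in\pi$. Its image in the $\pi$-group $N/T$ thus has a normal $p$-complement for every $p$, and is nilpotent. So $N/T$ has height${}\leq4$.

If $p\in\pi$ then $T$ has trivial image in $R/K_p$. If $p\notin\pi$, then by the second fact the quotient of $R/K_p$ by its Fitting subgroup is a $\pi$-group, so $T$ has nilpotent image in $R/K_p$. In either case $T/(T\cap R_p)$ has height${}\leq4$. So the same holds for $T/(T\cap F(R))$, and $T$ has height${}\leq5$.
\end{proof}

\section{The nonsolvable case}
\label{sec-nonsolvable}

\noindent
This section proves $|G:R(G)|=2^{O(L^2)}$. Simple groups are understood to be nonabelian. For a simple group $T$ we write $a(T)$ for the largest $n$ such that the alternating group $A_n$ embeds in $T$; it is at least~$2$.

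We use the classification of the simple groups, along with these standard facts about them; see \cite[Ch.~5]{KL} for the orders, automorphisms and multipliers. Every simple group $T$ has order divisible by $3$ or $5$, and satisfies $|\Aut T|\leq|T|^2$. The Schur multiplier of $A_n$ has order~$2$ for $n\geq8$, as does that of $\PSL_2(p)$ for primes $p\geq5$. With finitely many exceptions, a simple group of Lie type in characteristic $p$ has multiplier of order prime to $p$, and has noncyclic Sylow $p$-subgroups unless it is $\PSL_2(p)$.

\begin{lemma}[Groups of Lie type]
\label{lem-Lie}
There is an absolute constant $c>0$ such that every simple group $T$ of Lie type in characteristic $p$ has an elementary abelian $p$-subgroup of order${}\geq|T|^c$, and an element of order${}\geq|T|^{c/a(T)}$.
\end{lemma}

\begin{proof}
We may ignore finitely many groups. Let $q$ be the field parameter. Suppose $T$ is exceptional, or classical with natural module of dimension${}<20$. Then $|T|\leq q^{400}$, and $T$ is a Suzuki group or contains $\SL_2(q)$ or $\PSL_2(q)$. So it has an elementary abelian subgroup of order $q$ and an element of order${}\geq\max(2,(q-1)/2)$.

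Otherwise $T$ is classical of dimension $n\geq20$, and $|T|\leq q^{n^2}$. It contains a central quotient of $\SL_w(q)$, where $w=\lfloor n/2\rfloor-1$. Permutation matrices show that $a(T)\geq w$. Block unipotent matrices give an elementary abelian subgroup of order $q^{\lfloor w^2/4\rfloor}$. The image of a Singer cycle of $\SL_w(q)$ has order at least $(q^w-1)/(q-1)^2\geq q^{w-2}$.
\end{proof}

\begin{lemma}[$\PSL_2(p)$ sections]
\label{lem-PSL2}
If $p$ is prime and $\PSL_2(p)$ is a section of $G$, then $p\leq\max(m,6L^2+1)$.
\end{lemma}

\begin{proof}
Suppose $p$ is larger, and let $H$ be a minimal cover, with kernel $K$. Since $K$ is nilpotent, each chief factor of $H$ inside $K$ is a module for $\PSL_2(p)$ over some $\F_\ell$, of dimension${}\leq3L^2$. We claim it is trivial. If $\ell=p$, this is because the Sylow $p$-subgroups are cyclic. If $\ell\neq p$, then a nontrivial module has dimension${}\geq(p-1)/2>3L^2$, because an element of order $p$ is conjugate to its $j^2$th power for every $j$ prime to~$p$.

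So $H$ induces an $\ell$-group of automorphisms on each Sylow $\ell$-subgroup of $K$. Being perfect, it centralizes $K$, and hence is $\SL_2(p)$ or $\PSL_2(p)$. If $p-1$ has an odd prime factor $\ell$, then $H$ contains a nonabelian group of order $\ell p$. Otherwise $p>16$ is a Fermat prime, and $H$ is $\SL_2(p)$ or contains the dihedral group of order $2p$. Each of these obstructions contradicts $p>m$.
\end{proof}

\begin{lemma}[Linear or central]
\label{lem-dichotomy}
Suppose a direct product $S$ of simple groups is a section of $G$, and $p$ is an odd prime. Then $S=S_{\rm lin}\times S_{\rm cen}$, where $S_{\rm lin}$ embeds in $\GL_{5r_p}(p)$, and some central extension of $S_{\rm cen}$ by a $p$-group has $p$-rank${}\leq r_p$.
\end{lemma}

\begin{proof}
Take a minimal cover of $S$ and factor out the $p'$-part of its nilpotent kernel. This gives a group $X$ of $p$-rank${}\leq r_p$, with a normal $p$-subgroup $P$ such that $X/P=S$. Let $K$ be as in lemma~\ref{lem-small-module}. Then $S_{\rm cen}=K/P$ is the product of some of the simple factors. The product $S_{\rm lin}$ of the others is isomorphic to $X/K$, which embeds in $\GL_{5r_p}(p)$. The last term of the derived series of $K$ maps onto $S_{\rm cen}$. It is perfect and lies in $O^p(K)''$, so it centralizes $P$. It is the required extension.
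\end{proof}

\begin{lemma}[Few simple factors]
\label{lem-few}
If a direct product $S=S_1\times\cdots\times S_k$ of simple groups is a section of $G$, then $\sum a(S_i)\leq58L$.
\end{lemma}

\begin{proof}
Write $a_i=a(S_i)$. It suffices to show, for $p=3$ and $p=5$, that the sum of the $a_i$ over the factors of order divisible by $p$ is at most $29r_p$. Apply lemma~\ref{lem-dichotomy}.

The $2$-rank of $S_i$ is at least $\max(1,2\lfloor a_i/4\rfloor)\geq a_i/4$. An elementary abelian $2$-subgroup of $\GL_{5r_p}(p)$ is diagonalizable, so the factors of $S_{\rm lin}$ contribute at most $20r_p$.

Now let $E$ be the central extension of $S_{\rm cen}$, and $E_i$ the preimage in it of a factor $S_i$ of order divisible by $p$. Distinct $E_i$ commute, since their commutator map is bimultiplicative and factors through the perfect groups $S_i$. Each $E_i$ has an abelian $p$-subgroup whose image in $S_i$ is elementary abelian of rank${}\geq a_i/9$. If $a_i\leq9$, a cyclic group will do. Otherwise the extension splits over $A_{a_i}$, which has $p$-rank $\lfloor a_i/p\rfloor\geq a_i/9$. These subgroups generate an abelian $p$-group, of rank${}\leq r_p$, that maps onto the direct product of their images. So these factors contribute at most~$9r_p$.
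\end{proof}

\begin{lemma}[Index of the radical]
\label{lem-nonsolvable}
$|G:R(G)|=2^{O(L^2)}$.
\end{lemma}

\begin{proof}
Let $S=S_1\times\cdots\times S_k$ be the socle of $G/R(G)$. Then $G/R(G)$ embeds in $\Aut S$, so has order${}\leq k!\,|S|^2$. By lemma~\ref{lem-few}, $k\leq58L$, so it is enough to bound $|S|$. Elementary abelian $2$-sections of $G$ have rank${}\leq3L^2$. So by lemma~\ref{lem-Lie}, the product of the factors of Lie type in characteristic~$2$ has order${}\leq2^{3L^2/c}$. We claim that every other factor $T$ satisfies
\begin{equation}
\label{eq-order-of-factor}
|T|\leq m^{O(a(T))}.
\end{equation}
With lemma~\ref{lem-few}, this will finish the proof.

We may ignore finitely many isomorphism types. If $T=A_n$, then $n=a(T)\leq58L$, and \eqref{eq-order-of-factor} follows from $|T|\leq n^n$. So suppose $T$ has Lie type in odd characteristic~$p$. If $r_p\geq2$ then $p^{r_p}\leq m$. If $r_p=1$, then $T$ has cyclic Sylow $p$-subgroups, so it is $\PSL_2(p)$ and lemma~\ref{lem-PSL2} applies. Either way, $p^{r_p}\leq m^{O(1)}$.

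Apply lemma~\ref{lem-dichotomy} to $T$ and $p$. If $T$ embeds in $\GL_{5r_p}(p)$, then its elements have order${}<p^{5r_p}$, so lemma~\ref{lem-Lie} gives $|T|^{c/a(T)}\leq p^{5r_p}$. Otherwise a central extension of $T$ by a $p$-group has $p$-rank${}\leq r_p$. It splits, since the multiplier of $T$ has order prime to $p$. Then lemma~\ref{lem-Lie} gives $|T|^c\leq p^{r_p}$. Both cases yield \eqref{eq-order-of-factor}.
\end{proof}

\section{Construction of the actions}
\label{sec-construction}

\noindent
We will produce representations from colorings. Let $\kappa(X)$ be the least number of colors needed to color the elements of a group $X$ so that $x$ and $y$ have different colors whenever $x^{-1}y$ has prime order. The next lemma is the usual comparison between the chromatic number and the Lov\'asz number of a Cayley graph, put in our language; compare \cite{DLV}.

\begin{lemma}[From colorings to actions]
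\label{lem-coloring}
$\delta(X)\geq1/\kappa(X)$ for every group~$X$.
\end{lemma}

\begin{proof}
We may suppose $X\neq1$. Choose a color class $A$ whose density $\alpha$ is at least $1/\kappa(X)$; note $\alpha<1$. Let $v$ be the indicator function of $A$ minus the constant $\alpha$, scaled to be a unit vector in the right regular representation. If $g$ has prime order then $A\cap Ag$ is empty, so $\langle gv,v\rangle=-\alpha/(1-\alpha)\leq-\alpha$.

Let $c_\chi$ be the squared length of the $\chi$-isotypic component of $v$, so $\sum c_\chi=1$. Given $P$ of prime order $p$, average the projection $\frac1p\sum_{g\in P}g$ over all conjugates of $P$. The result $z$ is central in the group algebra, and taking traces shows that it acts on the $\chi$-component by the scalar $f_\chi(P)$. So
$$
\sum c_\chi f_\chi(P)=\langle zv,v\rangle\leq\frac{1-(p-1)\alpha}{p}\leq\frac{1-\alpha}{p}.
$$
As the $c_\chi$ are independent of $P$, this proves $\delta(X)\geq\alpha$.
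\end{proof}

\begin{lemma}[Building colorings]
\label{lem-building}
Let $X$ and $Y$ be groups.
\begin{enumerate}
\item\label{item-omega} $\kappa(X)\leq|\Omega(X)|$.
\item\label{item-extension} $\kappa(X)\leq\kappa(N)\kappa(X/N)$ if $N$ is normal in~$X$.
\item\label{item-coprime} $\kappa(X\times Y)\leq\max(\kappa(X),\kappa(Y))$ if $|X|$ and $|Y|$ are coprime.
\item\label{item-section} $\kappa(X)\leq p^{5r^2}$ if $X$ is a section of a $p$-group of $p$-rank${}\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{item-omega} Color each coset of $\Omega(X)$ injectively.

\eqref{item-extension} Fix coset representatives $t$, and color $tn$ by the pair consisting of the colors of $tN$ and $n$. This works because an element of prime order either lies in $N$ or has image of prime order.

\eqref{item-coprime} Take both sets of colors inside $\Z/k$, where $k$ is the maximum, and add them. This works because each element of prime order lies in one of the factors.

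\eqref{item-section} By lemma~\ref{lem-p-groups}, $X$ has a normal subgroup $X_0$ of index${}\leq p^{2r^2}$, all of whose subgroups have $r$ generators. So $X_0$ has $p$-rank${}\leq r$, and we may apply that lemma again, to $X_0$. Now \eqref{item-omega} and \eqref{item-extension} give $\kappa(X)\leq p^{2r^2+2r^2+r}$.
\end{proof}

Colorings are useless for large primes, since $\kappa(\Z/q)=q$. The next two lemmas remove these primes.

\begin{lemma}[Cyclic factors]
\label{lem-cyclic}
If $\Omega(G)=Z\times H$ with $Z$ cyclic of order prime to $|H|$, then $\delta(G)=\delta(H)$.
\end{lemma}

\begin{proof}
Tensoring a complex representation of $H$ with a faithful linear character of $Z$ gives a representation of $\Omega(G)$ with the same $\delta$. Induce it to $G$, as in the construction of free actions in \cite[\S1]{Allcock}. The restriction of the result to $\Omega(G)$ is a sum of conjugates of the representation we induced. Since $\Omega(G)$ contains all subgroups of prime order, we get $\delta(G)\geq\delta(H)$. The reverse inequality holds for any subgroup.
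\end{proof}

\begin{lemma}[Large primes]
\label{lem-large-primes}
Suppose a prime $q$ divides $|G|$ and exceeds both $2^{3L^2}$ and $|G:R(G)|$. Then $\Omega(G)$ is the direct product of a group of order $q$ and a $q'$-group.
\end{lemma}

\begin{proof}
The Sylow $q$-subgroups are cyclic and lie in $R=R(G)$. Let $Q$ have order $q$. We claim it centralizes $P=O_\ell(R)$ for every prime $\ell$. If $\ell=q$, this holds because the $q$-group $QP$ is cyclic. If $\ell\leq m$, then $|P:\Phi(P)|\leq2^{3L^2}<q$ by lemma~\ref{lem-p-groups} and \eqref{eq-ranks}. So $Q$ acts trivially on $P/\Phi(P)$, hence on $P$. In the remaining case $P$ is cyclic. A nontrivial action on it would be nontrivial on its subgroup of order $\ell$. That would give a nonabelian group of order $q\ell$, contrary to $\ell>m$.

So $Q\leq C_R(F(R))\leq F(R)$. Thus $Q$ is the only subgroup of order $q$ in the cyclic group $O_q(R)$, and is normal in $G$. Every element of prime order centralizes it, or else there would be an obstruction of kind~(b) with $q>m$. So $Q$ is central in $\Omega(G)$. It follows that a Sylow $q$-subgroup of $\Omega(G)$, being cyclic, is central in its normalizer in $\Omega(G)$. By Burnside's transfer theorem, $\Omega(G)$ has a normal $q$-complement. The quotient is cyclic and generated by elements of order $q$, so it has order $q$. The lemma follows.
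\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-structure}]
We have $L=O(\log2\mu)$. The largest normal subgroup of $R(G)$ of Fitting height${}\leq9$ is characteristic in $G$. It has index $2^{O(L^2)}$ in $G$, by lemmas \ref{lem-solvable} and~\ref{lem-nonsolvable}. Choose $C$ so that $M$ is always at least this index and at least $2^{3L^2}$. This proves \eqref{item-height}, and applying lemma~\ref{lem-large-primes} to all primes $q>M$ dividing $|G|$ proves~\eqref{item-split}.

For \eqref{item-bounded}, ``bounded'' will mean bounded in terms of $\mu$. The primes dividing $|H|$ are bounded, and so is $|H:R(H)|$. Write $F=F(H)$. By lemma~\ref{lem-p-groups}, $F/\Phi(F)$ has bounded order. Since $R(H)$ is solvable with Fitting subgroup $F$, the group $R(H)/F$ acts faithfully on $F/\Phi(F)$. So $|H:F|$ is bounded. In each Sylow subgroup of $F$ take the subgroup $P_0$ of lemma~\ref{lem-p-groups}. Their product $F_0$ has bounded index in $H$, and $|\Omega(F_0)|$ is bounded. We take $N$ to be the intersection of the $H$-conjugates of~$F_0$.

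The converse follows from lemmas \ref{lem-cyclic} and~\ref{lem-coloring}, together with parts \eqref{item-omega} and~\eqref{item-extension} of lemma~\ref{lem-building}.
\end{proof}

\begin{proof}[Proof of the upper bound in theorem~\ref{thm-estimate}]
If $\mu(G)=1$ then $\delta(G)=1$ by~$(*)$. So suppose $\mu=\mu(G)\geq3$, and let $M$ and $H$ be as in the previous proof. Every prime $p$ dividing $|H|$ has $p^{r_p^2}\leq M$ by \eqref{eq-ranks}. By parts \eqref{item-coprime} and~\eqref{item-section} of lemma~\ref{lem-building}, every nilpotent section of $H$ has $\kappa\leq M^5$. Since $H$ has a normal subgroup of index${}\leq M$ and Fitting height${}\leq9$, we obtain
$$
1/\delta(G)=1/\delta(H)\leq\kappa(H)\leq M^{46}=\mu^{O(\log\mu)}.\qedhere
$$
\end{proof}

\section{Small primes}
\label{sec-small-primes}

\noindent
It remains to prove theorem~\ref{thm-small-primes}. Its hypotheses will give a section $\PSL_2(q)$. Since they say nothing about the primes above~$3$, this section need not come from a subgroup $\SL_2(q)$. We will show that the additional characters of a minimal cover are induced, which reduces us to permutation actions. The estimate we need for those is an instance of a general bound of Burness and Guralnick \cite{BG}, but it can be checked directly.

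\begin{lemma}[Fixed points]
\label{lem-fixed-points}
Suppose $q\geq7$ is a prime power prime to $6$, and either $p=3$, or $p=5$ and $q=11$. In the action of $\PSL_2(q)$ on the cosets of a maximal subgroup, an element of order $p$ fixes at most $1/(p+1)$ of the points.
\end{lemma}

\begin{proof}
We use Dickson's list of subgroups \cite[II.8]{Huppert}. For $q=7$ the degree is $7$ or $8$, and an element of order~$3$ fixes $1$ or $2$ points respectively. For $q=11$ the degree is $11$, $12$ or $55$. An element of order~$3$ fixes $2$, $0$ or $1$ points respectively, and one of order~$5$ fixes $1$, $2$ or~$0$. For $q\geq13$ the degree is at least $q+1$. By \eqref{eq-table}, every nontrivial irreducible character has $\chi(t)/\chi(1)\leq2/(q+1)$ when $t$ has order~$3$. The permutation character contains the trivial character just once, so the proportion of fixed points is at most $3/(q+1)<1/4$.
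\end{proof}

\begin{lemma}[Primitive characters]
\label{lem-primitive}
Suppose $H/K=\PSL_2(q)$, where $q\geq5$ is prime to $6$, $K\leq\Phi(H)$, and $4$ does not divide $|K|$. Then each irreducible complex representation of $H$ is induced from a proper subgroup, or has image a quotient of $\SL_2(q)$.
\end{lemma}

\begin{proof}
Consider a nontrivial irreducible representation that is not induced. Its kernel lies in $K$, since otherwise the kernel and $\Phi(H)$ would generate $H$. Passing to the quotient, we may suppose the representation is faithful. By Clifford's theorem, every abelian normal subgroup of $H$ is then central and cyclic. It is enough to show that $K$ is abelian. For then $H$ is a perfect central extension of $\PSL_2(q)$, hence a quotient of $\SL_2(q)$.

Otherwise some Sylow $\ell$-subgroup $P$ of the nilpotent group $K$ is nonabelian, and $\ell$ is odd. All characteristic abelian subgroups of $P$ are cyclic. By P.~Hall's theorem \cite[III.13.10]{Huppert}, $P$ is the central product of a cyclic group and an extraspecial group $E=\Omega(P)$ of exponent $\ell$. The automorphisms of $E$ that fix its center form a split extension $W\rtimes\Sp(W)$, where $W=E/Z(E)$ is the group of inner automorphisms. Conjugation maps $H$ to this group, with image containing $W$. So the preimage of $\Sp(W)$ is a proper subgroup which together with $E$ generates $H$. This contradicts $E\leq\Phi(H)$.
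\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-small-primes}]
By lemma~\ref{lem-obstructions}, $G$ contains neither $(\Z/2)^2$ nor $(\Z/3)^2$. So its Sylow $3$-subgroups are cyclic, and its Sylow $2$-subgroups are cyclic or generalized quaternion. We may suppose $G$ is not solvable. Then the Sylow $2$-subgroups are quaternion, by Burnside's transfer theorem and the odd order theorem. The Brauer--Suzuki theorem \cite{BS} says that $G/O_{2'}(G)$ has a central involution. The quotient by that involution is nonsolvable, has dihedral Sylow $2$-subgroups, and has no nontrivial normal subgroup of odd order. The Gorenstein--Walter theorem \cite{GW} says that such a group is $A_7$, or lies between $\PSL_2(q)$ and $\Aut\PSL_2(q)$ for some odd $q\geq5$. So this quotient is $G/R(G)$, and $4$ does not divide $|R(G)|$. The cyclic Sylow $3$-subgroups exclude $A_7$, and also show that $q$ is prime to~$3$. For prime $q$ we have $\Aut\PSL_2(q)=\PGL_2(q)$, so we are done if $q=5$.

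Suppose $q\geq7$, and let $H$ be a minimal cover of the socle of $G/R(G)$, with kernel $K=H\cap R(G)$. Let $p=3$, or else let $p=5$ and $q=11$. We may assume that $H$ has cyclic Sylow $p$-subgroups, because a subgroup $(\Z/5)^2$ already contains a subgroup of order~$5$ with $f_V\geq1/6$. Then $p$ does not divide $|K|$. Otherwise the perfect group $H$ would centralize the nontrivial cyclic group $O_p(K)$, and Burnside's transfer theorem would give it a normal $p$-complement.

Fix $P\leq H$ of order $p$ and an irreducible character $\chi$ of $H$. Suppose first that $\chi$ is induced from a proper subgroup, and so from a maximal one. That subgroup contains $K$, so its cosets are permuted as in lemma~\ref{lem-fixed-points}. The representation is a sum of subspaces of equal dimension, one for each coset, and $P$ permutes freely at least the fraction $p/(p+1)$ of them. Therefore $f_\chi(P)\geq1/(p+1)$.

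Otherwise lemma~\ref{lem-primitive} lets us compute in $\SL_2(q)$. For $p=3$, \eqref{eq-order-3} gives $f_\chi(P)\geq1/4$ if $q\neq11$, and $f_\chi(P)\geq1/5$ if $q=11$. For $p=5$ and $q=11$, the values of $\chi$ on $P-\{1\}$ are $0$ or $1$ unless $\chi(1)=12$. In that case their sum is $8$ or $-2$. So $f_\chi(P)\geq1/6$.

Since $f_V(P)$ is a weighted average of the $f_\chi(P)$, the same bounds hold for it. The hypothesis on subgroups of order~$3$ now forces $q=11$, and we have proven the first paragraph of the theorem. The bound in the second paragraph follows.

For optimality, $\SL_2(11)$ has a faithful irreducible character of degree $10$ whose values at elements of orders $2$, $3$, $5$ and $11$ are $-10$, $-2$, $0$ and $-1$. The fixed spaces of these elements have dimensions $0$, $2$, $2$ and~$0$. So every nontrivial subgroup has $f\leq1/5$.
\end{proof}

\end{document}
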